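\documentclass[11pt, letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}

\title[The $\Theta$ function and the Weyl law]{A short proof of the lower bound for $\Theta$ and of the Weyl law without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonthonneau's lower bound for the $\Theta$ function on manifolds without conjugate points is obtained by polarizing the index form. The argument takes a few lines, gives an explicit constant, and needs no upper bound on the curvature. We then derive B\'erard's remainder in the Weyl law from the heat kernel at complex times, without using B\'erard's analysis of the wave equation.
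\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a closed connected Riemannian manifold of dimension $n\geq 2$, and $(\varphi_j)$ is a real orthonormal basis of $L^2(M)$ with $-\Delta\varphi_j=\mu_j\varphi_j$. We write $N(\lambda)=\#\{j:\mu_j\leq\lambda^2\}$. Our aim is a short and complete proof of the following result.

\begin{theorem}[\cite{Berard-77,Bonthonneau-17}]\label{thm:Weyl}
If $M$ has no conjugate points, then for $\lambda\to+\infty$,
\begin{equation*}
N(\lambda)=\frac{\vol(B^\ast M)}{(2\pi)^n}\lambda^n+\mathcal{O}\left(\frac{\lambda^{n-1}}{\log\lambda}\right).
\end{equation*}
\end{theorem}

B\'erard treated surfaces and non-positively curved manifolds, by controlling the Hadamard parametrix of the wave equation on the universal cover up to times of order $\log\lambda$. Bonthonneau supplied the geometric estimate that was missing in general, and referred to B\'erard for the analysis. Keeler \cite{Keeler-24} has since extended that analysis off the diagonal, and Canzani and Galkowski \cite{Canzani-Galkowski-23} have obtained logarithmic gains under dynamical hypotheses by means of geodesic beams.

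We simplify both the analysis and the geometry. They meet in the Jacobian
\begin{equation*}
\Theta(v)=|\det T_v\exp_x|,\qquad v\in T_xM.
\end{equation*}
The analysis is reduced to one estimate on the heat kernel. For $\Re z>0$, let $h_z(v)=(4\pi z)^{-n/2}e^{-|v|^2/(4z)}$.

\begin{lemma}\label{lemma:heat}
Suppose that $M$ has no conjugate points. There is a constant $C$ such that, uniformly for $x\in M$, $\Re z>0$ and $|z|\leq1$, and with $\sigma=\Re(1/z)$,
\begin{equation*}
\sum_j e^{-z\mu_j}\varphi_j(x)^2=\sum_{\exp_x v=x}\Theta(v)^{-1/2}h_z(v)+\mathcal{O}\big(|z|^{1-n/2}e^{C/\sigma}\big).
\end{equation*}
\end{lemma}

Theorem \ref{thm:Weyl} follows by integrating this over a short vertical segment. All the kernels involved are smooth functions, and no preliminary bound on spectral clusters is needed. The only oscillatory integral to be estimated is the Fourier transform of a Euclidean ball.

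The geometric input is the following explicit form of Bonthonneau's bound.

\begin{lemma}\label{lemma:lower-bound}
On a complete $n$-dimensional manifold without conjugate points, with sectional curvature at least $-k^2$ for some $k>0$, every tangent vector $v$ of length $r>0$ satisfies
\begin{equation*}
\vartheta(v):=r^{n-1}\Theta(v)\geq\left(\frac{1-e^{-kr}}{k}\right)^{n-1}.
\end{equation*}
\end{lemma}

In particular $\vartheta$ stays away from zero when $r$ does. For bounded curvature, this consequence is \cite[Lemma 1.3 of the preprint]{Bonthonneau-17}, and the case of surfaces goes back to Green \cite{Green-56}. The proof in \cite{Bonthonneau-17} builds on \cite{Green-58,Eberlein-73}. It combines a comparison theorem for the matrix Riccati equation, the construction of the Green bundles, and a uniform short-time expansion of Jacobi fields. We need none of the three. The same paper mentions an unpublished proof by B\'erard based on Bochner's formula, which we have not seen. It also points out that Riccati comparison gives an exponential bound on $1/\Theta$; such a bound would be enough for lemma \ref{lemma:heat}.

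Several ideas in the analytic part are borrowed. The parametrix is that of Minakshisundaram and Pleijel \cite{MP-49}, and complex times were used by Colin de Verdi\`ere \cite{CdV-73} to detect closed geodesics in the spectrum. Balancing exponential bounds on the universal cover against a power of $\lambda$ is B\'erard's strategy. The sign-changing test function in the last step is due to Debruyne \cite{Debruyne-24}. For a related use of complex Tauberian arguments, applied to the half-wave trace, see Sussman \cite{Sussman-21}.

\section{Proof}

Besides the Gauss lemma, we rely on four textbook facts.
\begin{enumerate}
\item[(a)] \emph{The index lemma} \cite[Chapter 1]{Cheeger-Ebin-75}. Along a geodesic segment without conjugate points, exactly one Jacobi field takes given values at the two ends. It minimizes the index form among continuous, piecewise smooth fields with these end values. In particular, a field vanishing at both ends has non-negative index form.
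\item[(b)] \emph{The Cartan--Hadamard theorem} \cite[Chapter 1]{Cheeger-Ebin-75}. On a complete connected manifold without conjugate points, $\exp_x$ is a covering map.
\item[(c)] \emph{The Sobolev inequality} $\|f\|_{L^\infty(M)}\leq C\|(1-\Delta)^nf\|_{L^2(M)}$.
\item[(d)] \emph{The Bessel function bound} $\big|\int_{|\xi|\leq1}e^{iv\cdot\xi}d\xi\big|\leq C|v|^{-(n+1)/2}$ for $v\in\R^n\setminus\{0\}$ \cite[Chapter IV]{Stein-Weiss-71}.
\end{enumerate}

\subsection{The index form}

\begin{proof}[Proof of lemma \ref{lemma:lower-bound}]
In a parallel orthonormal frame along the geodesic $t\mapsto\exp_x(tv/r)$, $t\in\R$, normal fields become maps with values in $\R^{n-1}$. The Jacobi equation and the index form read
\begin{equation*}
Y''+\mathbb{K}Y=0,\qquad I(Y,Z)=\int\big(\langle Y',Z'\rangle-\langle\mathbb{K}Y,Z\rangle\big)\,dt,
\end{equation*}
where $\mathbb{K}(t)\geq-k^2$ is symmetric. If $\mathbb{A}$ is the matrix solution with $\mathbb{A}(0)=0$ and $\mathbb{A}'(0)=\mathrm{Id}$, then $\vartheta(v)=|\det\mathbb{A}(r)|$.

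On any interval of length $\ell$, we can join $0$ to a unit vector $e$, in either direction, by a translate or a reflection of the field $fe$, where $f(t)=\sinh kt/\sinh k\ell$. Call this a \emph{ramp}. Its index form is at most
\begin{equation}\label{eq:ramp}
\int_0^\ell(f'^2+k^2f^2)\,dt=f(\ell)f'(\ell)=k\coth k\ell.
\end{equation}

For unit vectors $a,b$, let $Q(a,b)$ be the index form on $[0,r]$ of the Jacobi field going from $a$ to $b$. Then
\begin{equation}\label{eq:two-sided}\tag{$\ast$}
-2k\leq Q(a,b)\leq 2k\coth(kr/2).
\end{equation}
Both bounds come from (a). For the upper one, compare with the field that goes from $a$ to $0$ to $b$ along two ramps of length $r/2$. For the lower one, extend the Jacobi field by two ramps so that it vanishes at $-\ell$ and $r+\ell$. This gives $Q(a,b)+2k\coth k\ell\geq0$, and we let $\ell\to\infty$.

Now let $Y(t)=\mathbb{A}(t)\mathbb{A}(r)^{-1}b$ be the Jacobi field going from $0$ to $b$, and $Z$ the one going from $a$ to $0$. Integration by parts gives $I(Y,Z)=-\langle Y'(0),a\rangle$. Since $Q(\pm a,b)=I(Y\pm Z,Y\pm Z)$, we get from \eqref{eq:two-sided}
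\begin{equation*}
4\langle\mathbb{A}(r)^{-1}b,a\rangle=Q(-a,b)-Q(a,b)\leq 2k\coth(kr/2)+2k=\frac{4k}{1-e^{-kr}}.
\end{equation*}
Thus $\|\mathbb{A}(r)^{-1}\|\leq k/(1-e^{-kr})$, and the bound on the determinant follows.
\end{proof}

\begin{remark}
Lemma \ref{lemma:lower-bound} remains true if the curvature assumption is weakened to $\Ric\geq-(n-1)k^2$. Indeed, the bound \eqref{eq:ramp} then holds on average as $e$ runs through an orthonormal basis. So \eqref{eq:two-sided} holds on average over the pairs $(a_i,b_i)$, for any two orthonormal bases. Choose them with $\mathbb{A}(r)^{-1}b_i=s_ia_i$ and $s_i>0$. The arithmetic mean of the $s_i$ is then at most $k/(1-e^{-kr})$, hence so is their geometric mean $\vartheta^{-1/(n-1)}$.
\end{remark}

\subsection{The heat kernel at complex times}

From now on, $M$ is closed and has no conjugate points. Fix $x\in M$ and identify $T_xM$ isometrically with $\R^n$. Constants $C$ may change from line to line, but never depend on these choices. By (b), $p=\exp_x$ is a Riemannian covering for the metric $p^\ast g=(g_{ij})$ on $\R^n$, whose Laplacian we also denote by $\Delta$. Note that $\Theta^2=\det(g_{ij})$. Define
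\begin{equation*}
u_0=\Theta^{-1/2},\qquad u_{l+1}(v)=\Theta(v)^{-1/2}\int_0^1s^l\,(\Theta^{1/2}\Delta u_l)(sv)\,ds.
\end{equation*}
We say that a smooth function $f$ on $\R^n$ is \emph{tame} if $|\partial^\alpha f(v)|\leq C_\alpha e^{C_\alpha|v|}$ for every $\alpha$, uniformly in the choices above. Sums, products and derivatives of tame functions are tame, as is $\int_0^1s^lf(sv)\,ds$ when $f$ is tame.

\begin{lemma}\label{lemma:tame}
The powers of $\Theta$, the coefficients of $\Delta$ and the $u_l$ are tame. Moreover, if $f$ is tame, then for all $y\in M$ and $R,\sigma>0$,
\begin{equation}\label{eq:sums}
\sum_{p(v)=y,\ |v|\leq R}|f(v)|\leq Ce^{CR},\qquad \sum_{p(v)=y}|f(v)|e^{-\sigma|v|^2/8}\leq Ce^{C/\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi$ be the time-one map of the geodesic flow on the compact unit ball bundle $BM\subset TM$. Composition with $\Phi$ is a bounded operator on each $C^m(BM)$, so its $q$-th power has norm at most $C_m^q$. View $F\in C^\infty(M)$ as a function on $BM$. For any integer $q>|v|$, we have $F(p(v))=F\circ\Phi^q(x,v/q)$. Differentiating in $v$, and then taking the least such $q$, we see that $F\circ p$ is tame. By a partition of unity, $g$ is a finite sum of tensors $F_1\,dF_2\otimes dF_3$, so the $g_{ij}$ and $\Theta^2$ are tame. Since $1-e^{-t}\geq t/(1+t)$ for $t\geq0$, lemma \ref{lemma:lower-bound} gives $\Theta(v)\geq(1+k|v|)^{1-n}$. Hence all real powers of $\Theta$ are tame, and so are the entries of $(g_{ij})^{-1}$. The first assertion follows.

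Let $\rho$ be the injectivity radius of $M$. The $p^\ast g$-balls of radius $\rho$ centred on $p^{-1}(y)$ are disjoint copies of $B(y,\rho)$, whose volume is bounded below. Those centred in $\{|v|\leq R\}$ lie in $\{|v|\leq R+\rho\}$, which has volume at most $Ce^{CR}$ because $\Theta$ is tame. So there are at most $Ce^{CR}$ of them, which proves the first bound in \eqref{eq:sums}. It follows that $\sum_{p(v)=y}|f(v)|e^{-A|v|}\leq C$ for a large constant $A$. The second bound now comes from $A|v|\leq\sigma|v|^2/8+2A^2/\sigma$.
\end{proof}

\begin{proof}[Proof of lemma \ref{lemma:heat}]
Let $r=|v|$. By the Gauss lemma, a radial function $h$ has gradient $(\partial_rh)\partial_r$, and $\Delta h$ is its Euclidean Laplacian plus $(\partial_r\log\Theta)\partial_rh$. Since $h_z$ solves the Euclidean heat equation and $\partial_rh_z=-rh_z/(2z)$,
\begin{equation*}
(\partial_z-\Delta)(z^lh_zu_l)=z^{l-1}h_z\Theta^{-1/2}(l+r\partial_r)(\Theta^{1/2}u_l)-z^lh_z\Delta u_l.
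\end{equation*}
By the definition of $u_l$, the first term on the right vanishes for $l=0$, and equals $z^{l-1}h_z\Delta u_{l-1}$ for $l\geq1$. The sum over $l$ therefore telescopes, and the functions on $M$
\begin{equation*}
H_z(y)=\sum_{p(v)=y}\ \sum_{l=0}^{3n}z^lh_z(v)u_l(v),\qquad W_z(y)=\sum_{p(v)=y}z^{3n}h_z(v)\Delta u_{3n}(v)
\end{equation*}
satisfy $(\partial_z-\Delta)H_z=-W_z$. Termwise differentiation is justified by lemma \ref{lemma:tame}, as $|h_z(v)|=|4\pi z|^{-n/2}e^{-\sigma|v|^2/4}$. For $|z|\leq1$, each $v$-derivative of $h_z$ costs at most a factor $C(1+|v|)/|z|$. Since $3n\geq 2n+n/2$, \eqref{eq:sums} yields
\begin{equation}\label{eq:error}
\|(1-\Delta)^nW_z\|_{L^2(M)}\leq Ce^{C/\sigma}.
\end{equation}
The same bound holds for $W_{sz}$, $0<s\leq1$, because $\Re(1/(sz))\geq\sigma$.

As $s\to0^+$, the integral $\int_MH_{sz}\varphi_j$ tends to $\varphi_j(x)$. To see this, unfold it to $\R^n$, substitute $v=\sqrt{s}\,w$, and use dominated convergence with $\int h_z(w)\,dw=1$ and $\Theta(0)=1$. Solving the differential equation satisfied by each of these integrals, we obtain Duhamel's formula
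\begin{equation*}
\sum_je^{-z\mu_j}\varphi_j(x)\varphi_j-H_z=z\int_0^1e^{(1-s)z\Delta}W_{sz}\,ds.
\end{equation*}
The operators $e^{(1-s)z\Delta}$ are contractions of $L^2(M)$ and commute with $\Delta$. By \eqref{eq:error} and (c), the right side is thus bounded pointwise by $Ce^{C/\sigma}$. It remains to evaluate at $x$: by \eqref{eq:sums}, the terms of $H_z(x)$ with $l\geq1$ add up to $\mathcal{O}(|z|^{1-n/2}e^{C/\sigma})$.
\end{proof}

\subsection{End of the proof}

For $E\geq0$ and $\Re z>0$, set
\begin{gather*}
S(E)=\sum_{\mu_j\leq E}\varphi_j(x)^2,\qquad G_v(E)=\frac{1}{(2\pi)^n}\int_{|\xi|^2\leq E}e^{iv\cdot\xi}\,d\xi,\\
\mathcal{L}F(z)=z\int_0^\infty e^{-zE}F(E)\,dE.
\end{gather*}
The function $S$ is non-decreasing, and has polynomial growth by (c). Its transform $\mathcal{L}S$ is the left side in lemma \ref{lemma:heat}, while $\mathcal{L}G_v(z)=h_z(v)$. We will show that, uniformly in $x$,
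\begin{equation}\label{eq:local}\tag{$\ast\ast$}
S(\lambda^2)=G_0(\lambda^2)+\mathcal{O}(\lambda^{n-1}/\log\lambda).
\end{equation}
Theorem \ref{thm:Weyl} is the integral of \eqref{eq:local} over $M$.

Let $\epsilon\in(0,1)$, to be fixed later; the constants $C$ will not depend on it. Put
\begin{equation*}
T=\epsilon^2\log\lambda,\qquad R=4\sqrt{n}\,\epsilon\log\lambda,\qquad G=\sum_{p(v)=x,\ |v|\leq R}\Theta(v)^{-1/2}G_v.
\end{equation*}
The non-zero vectors in this sum have length at least $\rho$. So (d) and \eqref{eq:sums} give
\begin{equation}\label{eq:loops}
|G(E)-G_0(E)|\leq C\lambda^{C\epsilon}E^{(n-1)/4}.
\end{equation}
Consider the segment $z=\frac{T}{\lambda}\left(\frac1\lambda+it\right)$, $|t|\leq1$. For $\lambda$ large, we have $\lambda^{-2}\leq|z|\leq1$ and $\sigma\geq1/(2T)$ on it. When $|v|>R$, it follows that
\begin{equation*}
|h_z(v)|\leq\lambda^ne^{-R^2/(16T)}e^{-\sigma|v|^2/8}=e^{-\sigma|v|^2/8}.
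\end{equation*}
Hence, by lemma \ref{lemma:heat} and \eqref{eq:sums}, we have on the whole segment
\begin{equation}\label{eq:Laplace}
|\mathcal{L}(S-G)(z)|\leq C\lambda^{n-2+C\epsilon}.
\end{equation}

Following \cite{Debruyne-24}, we take a real Schwartz function $\phi$ such that
\begin{equation*}
s\phi(s)\geq0,\qquad\int\phi=1,\qquad\phi(s)=\int_{-1}^1\psi(t)e^{-ist}\,dt\quad\text{with }\psi\in C_c^\infty(-1,1).
\end{equation*}
For example, $\phi(s)=s\beta(s-1)^2$ will do if $\beta$ is real and even, $\int\beta^2=1$ and $\hat\beta\in C_c^\infty(-\frac12,\frac12)$. Let $E_s=\lambda^2+\lambda s/T$. For $F$ of polynomial growth, define
\begin{equation*}
\mathcal{A}F:=\int_{-\lambda T}^\infty F(E_s)\,e^{-s/\lambda}\phi(s)\,ds=\int_{-1}^1\psi(t)\,e^{z\lambda^2}\,\frac{\mathcal{L}F(z)}{\lambda^{-1}+it}\,dt.
\end{equation*}
The second expression follows from Fubini's theorem and $(\lambda^{-1}+it)s=z(E_s-\lambda^2)$. As $|e^{z\lambda^2}|=e^T\leq\lambda^\epsilon$, it shows together with \eqref{eq:Laplace} that
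\begin{equation*}
|\mathcal{A}(S-G)|\leq C\lambda^{n-2+C\epsilon}\log\lambda.
\end{equation*}

In the first expression, we have $e^{-s/\lambda}\leq e+|s|$. This is clear for $s\geq-\lambda$, and otherwise $e^{-s/\lambda}\leq e^T\leq\lambda\leq|s|$. The weight $e^{-s/\lambda}\phi(s)$ is thus dominated by a fixed rapidly decreasing function, and in particular $\mathcal{A}1\to1$ as $\lambda\to\infty$. We also have $0\leq E_s\leq\lambda^2(1+|s|)$. Since $G_0(E)$ is a constant times $E^{n/2}$, the mean value theorem and \eqref{eq:loops} give
\begin{equation*}
|G(E_s)-G_0(\lambda^2)|\leq C\left(\frac{\lambda^{n-1}}{T}+\lambda^{\frac{n-1}{2}+C\epsilon}\right)(1+|s|)^{n/2}.
\end{equation*}
Integrating this against the weight, and adding the bound on $\mathcal{A}(S-G)$, we find
\begin{equation*}
|\mathcal{A}S-G_0(\lambda^2)\,\mathcal{A}1|\leq C\left(\frac{\lambda^{n-1}}{T}+\lambda^{\frac{n-1}{2}+C\epsilon}+\lambda^{n-2+C\epsilon}\log\lambda\right).
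\end{equation*}
Now fix $\epsilon$ with $C\epsilon<1/2$. As $n\geq2$, the right side is $\mathcal{O}(\lambda^{n-1}/\log\lambda)$.

Finally, $S$ is non-decreasing and $\phi(s)$ has the sign of $s$, so $(S(E_s)-S(\lambda^2))\phi(s)\geq0$. Therefore $S(\lambda^2)\,\mathcal{A}1\leq\mathcal{A}S$, and dividing by $\mathcal{A}1$ gives the upper bound in \eqref{eq:local}. Replacing $\phi(s)$ by $\phi(-s)$ reverses this inequality and leaves all the estimates intact, which gives the lower bound. This proves theorem \ref{thm:Weyl}. \qed

\end{document}
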